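\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Morse index of $U(1)$ Yang-Mills-Higgs solutions]{Morse index and minimality of entire solutions of the $U(1)$ Yang-Mills-Higgs model in $\R^4$}
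\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, for every coupling constant $\lambda>0$, entire solutions of the $U(1)$ Yang-Mills-Higgs equations that concentrate on the curve $z_1z_2=1/(2\ep^2)$ in $\C^2$. For $\lambda\ne1$, a Pohozaev identity shows that the usual gluing expansion is incompatible with orthogonal ends. We construct solutions whose ends are tilted by an angle of order $\ep^4$, and prove that they are non-degenerate and have Morse index exactly one. For $\lambda=1$ the glued solutions are minimizers. Thus the stability theorem of Liu-Wei-Ye and the minimality conjecture of Liu-Ma-Wei-Wu for this family hold precisely at the self-dual coupling. At that coupling we also determine the bounded kernel of the linearized operator for the vortex on an arbitrary algebraic curve.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

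The $U(1)$ Yang-Mills-Higgs energy of a complex function $\psi$ and a real one-form $A$ is
\[
\mathcal E(\psi,A)=\int e,\qquad e=|\nabla_A\psi|^2+|dA|^2+\frac\lambda4(1-|\psi|^2)^2,\qquad \nabla_A=d-iA .
\]
It models superconductors of type I when $\lambda<1$ and of type II when $\lambda>1$. The value $\lambda=1$ is called self-dual. Critical points solve
\begin{equation}\label{EL}
-\Delta_A\psi+\frac\lambda2(|\psi|^2-1)\psi=0,\qquad d^*dA-\im(\bar\psi\,\nabla_A\psi)=0 .
\end{equation}
In the plane, Taubes \cite{T1,T2} classified the self-dual solutions of finite energy, and Gustafson-Sigal \cite{GS} proved that the degree one vortex is stable for all $\lambda$. In higher dimensions the vortex set behaves like a minimal submanifold of codimension two. For $\lambda=1$ this was made precise by Pigati-Stern \cite{PS}. Solutions concentrating on prescribed submanifolds were obtained by Brendle \cite{Br}, Badran-del Pino \cite{BM} and De Philippis-Pigati \cite{DP}.

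The Allen-Cahn equation suggests that a glued solution should inherit the stability properties of its submanifold. The solutions of del Pino-Kowalczyk-Wei \cite{DKW} in $\R^3$ have the Morse index of the underlying surface. The stable solutions of Pacard-Wei \cite{PW} led to the minimizers of Liu-Wang-Wei \cite{LWW}. In codimension two the first test case is the area-minimizing surface studied by Arezzo-Pacard \cite{AP},
\[
\Gamma=\{(z_1,z_2)\in\C^2:\ z_1z_2=\tfrac12\},\qquad \Gamma_\ep=\ep^{-1}\Gamma .
\]
Liu-Ma-Wei-Wu \cite{LMWW} glued vortices along $\Gamma_\ep$ and conjectured that the resulting solutions are minimizers. The main theorem of Liu-Wei-Ye \cite{LWY} asserts that they are stable and non-degenerate, with a six-dimensional kernel. Both papers are formulated for arbitrary $\lambda>0$.

The self-dual case has since advanced. Badran \cite{Ba} proved that for $\lambda=1$ every stable solution in $\R^4$ with quadratic energy growth solves the first order equations of Bradlow \cite{B}, and so is a minimizer. He also showed that every algebraic curve is the zero set of such a solution. In contrast, Liu-Zhao \cite{LZ} proved that without magnetic field the nonconstant minimizers in $\R^4$ with natural energy growth are planar. These results do not cover $\lambda\ne1$, and they do not compute the kernel.

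We call a solution a \emph{minimizer} if no compactly supported perturbation lowers its energy. Its \emph{Morse index} is the largest dimension of a space of compactly supported variations on which $\delta^2\mathcal E$ is negative definite. Its \emph{kernel} is the space of bounded solutions of the gauge-fixed linearized equation; see \eqref{LL}.

Roughly speaking, a family is \emph{modelled on $\Gamma_\ep$ with tilt $\delta$} if it has the standard two-term expansion in the normal directions, and its ends are asymptotic to the planes $z_2=\bar z_1\tan\delta$ and $z_1=\bar z_2\tan\delta$. The precise meaning is given in Definition \ref{model}. The expansion used in \cite[Sections 2.2 and 2.4]{LWY} is of this form with $\delta=0$.

\begin{theorem}\label{main}
Let $\lambda>0$. There is a number $a(\lambda)$ with the sign of $1-\lambda$ such that, for all small $\ep$, equation \eqref{EL} has a solution $U_\ep$ modelled on $\Gamma_\ep$ with tilt
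\[
\delta_\ep=a(\lambda)\ep^4+O(\ep^5).
\]
Moreover:
\begin{enumerate}
\item[(i)] If $\lambda\neq1$, then $U_\ep$ has Morse index exactly one, and its kernel is spanned by the four translations. No family of solutions modelled on $\Gamma_\ep$ with zero tilt exists, even along a sequence $\ep\to0$.
\item[(ii)] If $\lambda=1$, then $\delta_\ep=0$. In every family modelled on $\Gamma_\ep$ with zero tilt, the solutions with small $\ep$ are minimizers and have a kernel of dimension six.
\end{enumerate}
\end{theorem}

So the existence statement of \cite{LMWW}, in the form used in \cite{LWY}, and the main theorem of \cite{LWY} must be restricted to $\lambda=1$. The point is that dilation preserves minimality of $\Gamma$ but is not a symmetry of \eqref{EL}. Its generator, denoted $Z_5$ in \cite{LWY}, is not a solution of the linearized equation. The dilation mode feels a force of relative order $\ep^4$, which lies beyond the orders computed there.

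Here is the heuristic reason for the index. Curvature corrections give the neck $z_1z_2=t$ an energy proportional to $-\Xi(\lambda)/|t|$, where $\Xi$ is a constant determined by the planar vortex. A tilt adds a term linear in $t$. The Hessian of $1/|t|$ on $\C\setminus\{0\}$ is indefinite, so exactly one direction is unstable when $\Xi\ne0$. It is the dilation of the neck for $\lambda<1$ and its rotation for $\lambda>1$. Fourth order corrections of this kind were derived formally for cosmic strings, with numerically computed coefficients, by Anderson-Bonjour-Gregory-Stewart \cite{ABGS}. A key step below is to prove that $\Xi(\lambda)$ has the sign of $1-\lambda$ for \emph{every} $\lambda$.

At the self-dual coupling we need no small parameter, and the curve may be arbitrary. For a polynomial $P$ on $\C^2$ put
\[
\tilde P=\Big(\sum_\alpha 16^{|\alpha|}|\partial^\alpha P|^2\Big)^{1/2},\qquad \mathcal W(P)=\{R\in\C[z_1,z_2]:\ \sup|R|/\tilde P<\infty\}.
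\]
Thus $\mathcal W(P)$ is the complex analogue of H\"ormander's space of polynomials weaker than $P$ \cite[Section 10.4]{Ho}. We write $d^cu(X)=-du(iX)$.

\begin{theorem}\label{selfdual}
Let $\lambda=1$ and let $P$ be a nonconstant polynomial. There is a unique $\varphi$ with $\varphi-\log\tilde P$ bounded and $\Delta\varphi=\frac12(1-|P|^2e^{-2\varphi})$. The pair $U_P=(e^{-\varphi}P,d^c\varphi)$ is a minimizer, and its kernel is isomorphic to $\mathcal W(P)/\C P$.

In particular, if $P$ has degree $d$ and its top-degree part has $d$ distinct linear factors, then the kernel has real dimension $d(d+1)$. For $P=z_1z_2-t$ the dimension is six for every $t\in\C$, including $t=0$.
\end{theorem}

The existence of a minimizer with zero set $\{P=0\}$ is due to Badran \cite{Ba}. The new assertion in Theorem \ref{selfdual} is the description of the kernel. We do not prove that the tilted solutions of Theorem \ref{main} are unique. Nor do we decide whether the saddle solution of \cite{LMWW}, which vanishes on $\{z_1z_2=0\}$, is stable when $\lambda\ne1$.

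Section 2 sets up the geometry and the approximate solution. Section 3 determines the sign of $\Xi$ and proves the Pohozaev identity. Section 4 analyzes the linearized operator. Section 5 proves Theorem \ref{main} for $\lambda\ne1$, and Section 6 treats $\lambda=1$. No estimate from \cite{LMWW,LWY} is assumed.

\section{Preliminaries}

\subsection{Gauge fixing}
Let $U=(\psi,A)$ and $F=dA$. For a metric $g$ on $\R^4$, let $S_g(U)=(S_1,S_2)$ be the left-hand side of \eqref{EL}, and let $L_U$ be its derivative in $U$. We drop $g$ for the Euclidean metric $g_0$. For a real function $\gamma$, a variation $v=(\xi,B)$ and a vector field $X$, put
\[
\Theta_U\gamma=(i\gamma\psi,d\gamma),\qquad \Theta_U^*v=\im(\bar\psi\xi)+d^*B,\qquad \iota_XU=(\nabla_{A,X}\psi,\iota_XF).
\]
Then $\Theta_U^*\Theta_U=-\Delta+|\psi|^2$. Invariance under gauge transformations and diffeomorphisms gives
\begin{equation}\label{inv}
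\begin{gathered}
\Theta_U^*S_g(U)=0,\qquad L_U\Theta_U\gamma=(i\gamma S_1,0),\\
L_U(\iota_XU)+D_gS_g(U)[\mathscr L_Xg]=(\nabla_{A,X}S_1,\mathscr L_XS_2).
\end{gathered}
\end{equation}
The gauge-fixed operator is $\LL_U=L_U+\Theta_U\Theta_U^*$. In the Euclidean metric,
\begin{equation}\label{LL}
\LL_Uv=\begin{pmatrix}-\Delta_A\xi+2iB\cdot\nabla_A\psi+\frac{\lambda-1}2\psi^2\bar\xi+(\lambda+\frac12)|\psi|^2\xi-\frac\lambda2\xi\\[2pt]
-\Delta B+2\im(\overline{\nabla_A\psi}\,\xi)+|\psi|^2B\end{pmatrix}.
\end{equation}
Let $Q_U$ and $\QQ_U$ be the quadratic forms of $L_U$ and $\LL_U$, so that $\delta^2\mathcal E=2Q_U$. The translation fields $Z_j=\iota_{\partial_j}U$ satisfy $\Theta_U^*Z_j=-(S_2)_j$. Hence $\LL_UZ_j$ is linear in $S(U)$ and its first derivatives.

We use two standard facts.

\smallskip\noindent(F1) Let $\mathsf m\ge0$ be bounded, with $\int_{B_1(x)}\mathsf m\ge c>0$ for all $x$. By the Poincar\'e inequality, $-\Delta+\mathsf m$ is coercive on $H^1$. Conjugation by weights with small logarithmic gradient and local estimates then give a bounded, positivity preserving inverse on $L^2$ and on $L^\infty$, with or without such weights.

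\smallskip\noindent(F2) Suppose that $1-|\psi|$ and $\nabla_A\psi$ tend to zero as the distance from a closed set tends to infinity. Then a bounded solution of $\LL_Uv=0$ decays exponentially with that distance, by Kato's inequality and a barrier. Also $\QQ_U(\eta v)=\int|\nabla\eta|^2|v|^2$ for $\eta\in C_c^\infty$. So if $\int_{B_R}|v|^2\le CR^2$ for $R\ge1$, then $\QQ_U(\eta_jv)\to0$ for logarithmic cutoffs $\eta_j\uparrow1$.

\subsection{Vortex solutions}
Write $y=re^{i\phi}\in\C$. The degree one vortex \cite{BC,Plo} is $U_*=(fe^{i\phi},(1-b)\,d\phi)$. Here $0<f,b<1$ and $f'>0>b'$ for $r>0$. Near zero, $f\sim cr$ and $b=1-O(r^2)$. At infinity, $1-f$ and $b$ decay exponentially with their derivatives. With $q=b/r$ and $h=-b'/r$, the equations read
\begin{equation}\label{ode}
\Delta f=q^2f-\tfrac\lambda2(1-f^2)f,\qquad h'=-f^2q,\qquad q'=-h-q/r .
\end{equation}
Let $E_0$ be the energy of $U_*$. For $n\in\C=\R^2$ put $T[n]=-\iota_nU_*$. The fields $T[1]$ and $T[i]$ are even in $y$ and orthogonal in $L^2$. They have the same squared norm, which we call $\tau$.

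Let $\LL_0$ be the operator \eqref{LL} at $U_*$, acting on functions of $y$. We allow $B$ two extra components, on which $\LL_0$ acts as $-\Delta+f^2$. The stability theorem of Gustafson-Sigal \cite[Theorem 1]{GS}, together with (F1), gives the following.

\begin{lemma}\label{GSlem}
For every $\lambda>0$, the kernel of $\LL_0$ in $L^2(\R^2)$ is spanned by $T[1]$ and $T[i]$, and $\LL_0\ge c>0$ on its orthogonal complement.
\end{lemma}

The potential of $\LL_0$ is positive definite at infinity. So the usual weighted estimates show that $\LL_0^{-1}$ preserves Schwartz fields orthogonal to the kernel.

Radial variations $(ue^{i\phi},a\,r\,d\phi)$, with $u(r)$ and $a(r)$ real, are orthogonal to the kernel. On them $\LL_0$ acts by
\[
\mathcal L(u,a)=\Big(-\Delta u+\big(q^2+\tfrac\lambda2(3f^2-1)\big)u-2fqa,\ \ -(a'+a/r)'+f^2a-2fqu\Big).
\]
We define
\begin{equation}\label{Xi}
Z=(rf',rh),\qquad W=(u_*,a_*)=\mathcal L^{-1}Z,\qquad \Xi(\lambda)=\langle Z,W\rangle_{L^2(\R^2)}-\int_{\R^2}b^2 .
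\end{equation}
The pair $W$ is the unique minimizer of $\langle\mathcal Lv,v\rangle-2\langle Z,v\rangle$. Replacing $(u,a)$ by $(|u|,|a|)$ does not increase this functional. Hence $u_*,a_*\ge0$.

\subsection{The minimal submanifold $\Gamma$}
Parametrize $\Gamma$ by $p=(e^{s+i\theta},e^{-s-i\theta})/\sqrt2$ and put
\[
\rho=|p|=(\cosh2s)^{1/2},\qquad k=\rho^{-6},\qquad \m=(\bar z_2,\bar z_1)/\rho .
\]
The metric is $\rho^2(ds^2+d\theta^2)$, and $\m$ is a unit normal. We identify the normal field $n\m$ with the complex function $n$. Then $\nabla^\perp n=dn+i\omega n$, where $\omega=-\tanh(2s)\,d\theta$ and $d\omega=-2k\,d\mathrm{vol}_\Gamma$. The shape operator of $n\m$ has eigenvalues $\pm\sqrt k|n|$. The normal part of $p$ is $\rho^{-1}$, and $\int_\Gamma k^2=3\pi^2/8$.

The Jacobi operator is $\cJ=-\Delta^\perp-2k$. Its quadratic form is
\begin{equation}\label{QG}
Q_\Gamma(n)=\int_\Gamma|\nabla^\perp n|^2-2k|n|^2=\int\rho^{-2}|(\partial_s+i\partial_\theta)(\rho n)|^2\,ds\,d\theta .
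\end{equation}
If $n=n(s)$, then $\cJ n=-\rho^{-1}(\rho^{-2}(\rho n)')'$.

We next define the tilt. Fix a smooth odd function $\zeta_0$ equal to $1$ on $[\frac12,\infty)$. For small $\delta\in\C$ put
\begin{gather*}
\zeta(x)=\zeta_0\Big(\frac{|z_1|^2-|z_2|^2}{1+|x|^2}\Big),\qquad M_\delta(z_1,z_2)=\delta(-\bar z_2,\bar z_1),\\
\Phi_\delta(x)=\exp\big(\zeta(\ep x)M_\delta\big)x,\qquad g_\delta=\Phi_\delta^*g_0 .
\end{gather*}
Since $M_\delta$ is skew-symmetric, $\Phi_\delta$ is a diffeomorphism which is a rotation on a cone around each end of $\Gamma_\ep$. On these cones $g_\delta=g_0$, and everywhere $g_\delta-g_0=O(\delta)$ with all derivatives. A pair $U$ solves $S_{g_\delta}(U)=0$ exactly when $(\Phi_\delta)_*U$ solves \eqref{EL}.

The normal part of $\zeta M_\delta p$ is $\delta Y$, where $Y=\zeta\sinh(2s)/\rho$. The function $\cJ Y$ has compact support, and
\begin{equation}\label{pair}
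\int_\Gamma\rho^{-1}\cJ Y=-2\pi\big[\rho^{-2}(\rho Y)'\big]_{-\infty}^{\infty}=-8\pi .
\end{equation}

\begin{lemma}\label{Jac}
\emph{(a)} Let $\|n\|_\Gamma^2=\int_\Gamma|\nabla^\perp n|^2+2k|n|^2$. Then $\int_\Gamma\rho^{-5/2}|n|^2\le C\|n\|_\Gamma^2$. Among fields of finite norm, the null space of $Q_\Gamma$ is $\mathcal N=\rho^{-1}\operatorname{span}_\C\{1,z_1,z_2\}$. If $n\perp\mathcal N$ in $L^2(k\,d\mathrm{vol}_\Gamma)$, then $Q_\Gamma(n)\ge c\|n\|_\Gamma^2$.

\emph{(b)} Let $\|n\|_*=\sum_{j\le2}\|\rho^2\partial_s^jn\|_{L^2(\Gamma)}$. For every real even $E(s)$ with $\rho^4E\in L^2(\Gamma)$, the equation $\cJ(n+aY)=E$ has a unique solution with $a\in\R$, $n(s)$ real and even, and $\|n\|_*<\infty$. It satisfies
\[
-8\pi a=\int_\Gamma\rho^{-1}E,\qquad \|n\|_*+|a|\le C\|\rho^4E\|_{L^2(\Gamma)} .
\]
If $E=O(\rho^{-6})$ with all derivatives, then $n=O(\rho^{-4})$ with all derivatives.
\end{lemma}

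\begin{proof}
(a) The inequality is Hardy's inequality on the cylinder, applied to $|n|$. It makes the embedding into $L^2(k\,d\mathrm{vol}_\Gamma)$ compact. Compactly supported fields are dense, by truncation and cutoffs linear in $s$. By \eqref{QG}, $Q_\Gamma\ge0$, and $\rho n$ is holomorphic for a null field. Only the Fourier modes $0,\pm1$ have finite norm. Coercivity follows from compactness.

(b) Pairing with $\rho^{-1}$ determines $a$. Put $\tilde E=E-a\cJ Y$, so that $\int_\R\rho\tilde E\,ds=0$. The solution is given by
\[
(\rho n)'=\rho^2\int_s^\infty\rho\tilde E,\qquad (\rho n)(+\infty)=0 .
\]
It is even, and the estimates follow because $\rho\asymp e^{|s|}$. The homogeneous solutions $\rho^{-1}$ and $\rho^{-1}\sinh2s$ have infinite norm.
\end{proof}

The normal parts of constant vectors form the subspace $\rho^{-1}\operatorname{span}_\C\{z_1,z_2\}$ of $\mathcal N$.

\subsection{The approximate solution}
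We use Fermi coordinates $x=\ep^{-1}p+y\,\m(p)$, which are valid for $r=|y|<c\rho/\ep$. The normal planes are flat. We call their directions \emph{vertical} and the orthogonal directions \emph{horizontal}. The differential of $x\mapsto\ep^{-1}p$ vanishes on vertical vectors and has the eigenvalues $(1\pm\ep\sqrt k\,r)^{-1}$ on the horizontal plane. Therefore
\[
dx=\ep^{-2}G\,dy\,d\mathrm{vol}_\Gamma,\qquad G=1-\ep^2kr^2 .
\]
The vertical angular form is $\vartheta=d\phi+\omega$. One-forms are written in the orthonormal frame made of $\rho^{-1}\partial_sp$, $\rho^{-1}\partial_\theta p$, $\m$ and $i\m$, which is constant on each normal plane. In this way planar fields such as $T[n]$, $Z$ and $W$ become fields near $\Gamma_\ep$.

An object is called \emph{invariant} if it is preserved by three kinds of maps: the rotations $(z_1,z_2)\mapsto(e^{it}z_1,e^{-it}z_2)$, the exchange of $z_1$ and $z_2$, and complex conjugation combined with $(\psi,A)\mapsto(\bar\psi,-A)$. Invariant normal fields are real even functions of $s$. The metric $g_\delta$ is invariant for real $\delta$.

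We extend $\rho$ to an invariant function of $\ep x$, comparable to $1+\ep|x|$, with $|\nabla^j\rho|\le C_j\ep\rho$ for $j\ge1$. Since
\[
z_1z_2-\tfrac12\ep^{-2}=\ep^{-1}\rho\,y\,(1+\tfrac12\ep\rho^{-3}y),
\]
the phase $e^{i\phi}$ extends invariantly to $\R^4\setminus\Gamma_\ep$. Outside the Fermi neighborhood we take it to be the phase of this polynomial.

Let $\chi_0$ be a cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\ell=(\rho/\ep)^{1/2}$ and $\chi=\chi_0(r/\ell)$. We call $\{r\le2\ell\}$ the \emph{tube}, and define
\[
f_\chi=1-\chi(1-f),\qquad U^0=(f_\chi e^{i\phi},\ d\phi-\chi b\,\vartheta),\qquad U^1=U^0-2\ep^2k\chi W .
\]
Both pairs are invariant and have uniformly bounded derivatives. Both are pure gauge outside the tube. The correction $W$ is the one introduced in \cite[Section 2.4]{LWY}.

\smallskip\noindent\emph{Notation.} We write $O_\nu(\ep^j)$ for a family supported in the tube that has an asymptotic expansion $\sum_{i\ge j}\ep^iE_i(p,y)$ in the following sense. Each $E_i$ is $O(\rho^{-\nu}(1+r)^{-m})$ for all $m$, and the remainder after $\ep^M$ is $O(\ep^{M+1}\rho^{-\nu}(1+r)^{-m})$ for all $M$ and $m$. The same bounds hold after applying any number of the derivatives $\partial_s,\partial_\theta,\partial_y,\ep\partial_\ep$. Multiplication by $\chi$ does not affect such expansions, because $\rho/\ep\le r^2$ wherever $\chi\ne1$.

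\smallskip
A horizontal unit derivative is $\ep\rho^{-1}$ times a first order operator in $(s,\theta,y)$ whose coefficients grow at most polynomially in $y$. Also $\partial_yG=O(\ep^2kr)$, and $\nabla_A\psi$ is vertical for $U^0$. So \eqref{LL} shows that, for $U=U^0$ or $U^1$,
\begin{equation}\label{flat}
\LL_U=\LL_0+\ep^2\rho^{-2}\cR_0\quad\text{on the tube},
\end{equation}
where $\cR_0$ is a second order operator in $(s,\theta,y)$ with such coefficients. Up to cutoff errors, the curvature of $U^0$ is
\begin{equation}\label{curv}
F=h\,\mathrm{vol}_V+2\ep^2kbG^{-1}\mathrm{vol}_H ,
\end{equation}
where $\mathrm{vol}_V=r\,dr\wedge\vartheta$ and $\mathrm{vol}_H$ are the vertical and horizontal area forms. Consequently, for a vector $X$ with normal part $X^\perp$,
\begin{equation}\label{iota}
-\iota_XU^1=\chi T[X^\perp]+X\cdot O_6(\ep^2).
\end{equation}

\begin{lemma}\label{error}
We have $S(U^1)=O_6(\ep^3)$. The coefficients of $\ep^3$ and $\ep^4$ are orthogonal to $T[1]$ and $T[i]$ on every normal plane.
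\end{lemma}

\begin{proof}
For a function of $r$, the Laplacian is $\partial_r^2+(r^{-1}+G_r/G)\partial_r$. Likewise $d^*(h\,\mathrm{vol}_V)=-G^{-1}(Gh)_r\,r\vartheta$. Hence, up to cutoff errors,
\[
S(U^0)=2\ep^2kG^{-1}Z+\big(0,\ d^*(2\ep^2kbG^{-1}\mathrm{vol}_H)\big).
\]
The last one-form is $-*d(2\ep^2kbG^{-1}\mathrm{vol}_V)$. Since $d\,\mathrm{vol}_V=-r\,dr\wedge d\omega=O(\ep^2)$, it is a horizontal form of order $\ep^3$ plus $O_6(\ep^4)$.

Next, $\Theta^*_{U^0}(k\chi W)=0$. So \eqref{flat} gives $S(U^1)=S(U^0)-2\ep^2k\chi Z+O_6(\ep^4)$. This proves the assertions up to order $\ep^3$.

The substitution $(\ep,y)\mapsto(-\ep,-y)$ is induced by the isometry $x\mapsto-x$. Combined with $\psi\mapsto-\psi$, it preserves the expansion of $U^1$. So the coefficients of $S(U^1)$ satisfy $E_j(p,-y)=(-1)^{j+1}E_j(p,y)$. In particular $E_4$ is odd in $y$, whereas $T[n]$ is even.
\end{proof}

\begin{definition}\label{model}
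A family of smooth pairs $U_\ep$ is \emph{modelled on $\Gamma_\ep$ with tilt $\delta_\ep$} if, in a suitable gauge,
\[
\Phi_{\delta_\ep}^*U_\ep=\sigma_N^*U^1+\uu,\qquad |\uu|+|\nabla\uu|\le C\ep^3\rho^{-3}.
\]
Here $\sigma_N(p,y)=(p,\,y-\chi_0(r/3\ell)N(p))$ is the shift by a smooth normal field $N$ on $\Gamma$ with $|N|+\rho|\nabla^\perp N|\le C\ep\rho^{-1}$. The constant $C$ is independent of $\ep$.
\end{definition}

In \cite{LWY} the shift is $\ep(f_1,f_2)$, measured with weight $\rho^2$, and the remainder is $O(\ep^3\rho^{-4})$.

\section{A Pohozaev identity}

We first determine the sign of the constant \eqref{Xi}.

\begin{proposition}\label{sign}
$\Xi(\lambda)$ is positive for $\lambda<1$, zero for $\lambda=1$ and negative for $\lambda>1$.
\end{proposition}

\begin{proof}
Put $\alpha=f'/(fq)$ and $H=f^2(\alpha^2-1)$.

\emph{Step 1: $H$ has the sign of $1-\lambda$.} This is known from \cite{GS}, and we recall the argument. By \eqref{ode}, the function $\mathsf e=f'-fq$ satisfies
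\[
\Big(\frac{\mathsf e'+(r^{-1}+q)\mathsf e}{f}\Big)'=f\mathsf e-(1-\lambda)ff',\qquad \mathsf e(0)=\mathsf e(\infty)=0 .
\]
The function $(r^{-1}+q)/f$ is decreasing. So the maximum principle shows that $\mathsf e$ has the sign of $1-\lambda$.

\emph{Step 2: $H'$ has the sign of $1-\lambda$.} Let $\beta=\alpha h-\frac\lambda2(1-f^2)$. From \eqref{ode},
\[
\alpha'=(1-\alpha^2)q+\frac\beta q,\qquad H'=\frac{2\alpha f^2\beta}{q},\qquad (b\beta)'=b\big[(1-\alpha^2)qh+(\lambda-1)ff'\big].
\]
By Step 1, both terms in the bracket have the sign of $\lambda-1$. Also $b\beta=rf'h/f-\frac\lambda2b(1-f^2)$ tends to zero at infinity. So $\beta$, and with it $H'$, has the sign of $1-\lambda$.

\emph{Step 3: a comparison pair.} Let $\eta>0$ be the decaying radial solution of
\begin{equation}\label{eta}
-\Delta\eta+f^2\eta=b\quad\text{in }\R^2,
\end{equation}
and put $\varphi=\eta/q$. We have $(-\Delta+r^{-2}+f^2)q=0$, with $1-f^2$ exponentially small. Hence $q\asymp r^{-1/2}e^{-r}$ at infinity, and $\varphi,\varphi'$ grow at most polynomially. Equation \eqref{eta} becomes
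\begin{equation}\label{vphi}
-r^{-1}(rq^2\varphi')'-r^{-2}q^2\varphi=rq^2 .
\end{equation}
Integrating from infinity gives $\varphi'>0$.

Consider $W^0=(f'\varphi,-\eta')$, which is regular at the origin and decays exponentially. Since $2fq\,f'\varphi=(f^2)'\eta$, the second component of $\mathcal LW^0$ is
\[
(\Delta\eta-f^2\eta)'=-b'=rh .
\]
For the first component, differentiating the equation of $f$ gives
\[
\big(-\Delta+q^2+\tfrac\lambda2(3f^2-1)\big)f'=-r^{-2}f'-2fqq' .
\]
Using this, then $f'^2=(H+f^2)q^2$ and \eqref{vphi}, we obtain
\[
f'\,(\mathcal LW^0)_1=-r^{-1}(rf'^2\varphi')'-r^{-2}f'^2\varphi+(f^2)'q^2\varphi'=rf'^2-H'q^2\varphi' .
\]
Thus $\mathcal LW^0=Z-(H'q^2\varphi'/f',\,0)$.

\emph{Step 4: conclusion.} All integrals below are over $\R^2$. By \eqref{eta},
\[
\langle Z,W^0\rangle=\int\big[b(H+f^2)\eta+b'\eta'\big]=\int bH\eta+\int b^2 .
\]
Pairing the identity of Step 3 with $W$, and using the symmetry of $\mathcal L$, gives
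\[
\Xi=\int bH\eta+\int u_*\,\frac{H'q^2\varphi'}{f'} .
\]
Since $u_*\ge0$, the result follows from Steps 1 and 2.
\end{proof}

For $\lambda=1$, Step 3 also shows that
\begin{equation}\label{W1}
W=(f\eta,-\eta').
\end{equation}

\begin{proposition}\label{Poh}
Let $U=U_\ep$ be pairs modelled on $\Gamma_\ep$ with zero tilt, not necessarily solutions. Let $V=\ep^{-1}p$ on the tube. Then
\[
-2\lim_{R\to\infty}\int_{\{\rho<R\}}\chi\,\langle S(U),\iota_VU\rangle\,dx=3\pi^2\,\Xi(\lambda)\,\ep^2+O(\ep^{5/2}).
\]
\end{proposition}

\begin{proof}
The stress tensor
\[
\mathsf T_{ij}=e\,\delta_{ij}-2\re(\nabla_{A,i}\psi\,\overline{\nabla_{A,j}\psi})-2\sum_lF_{il}F_{jl}
\]
satisfies $\operatorname{div}(\mathsf TX)=\mathsf T:\nabla X+2\langle S(U),\iota_XU\rangle$. We take $X=\chi V$.

Choose an orthonormal frame in which $e_1,e_2$ are the horizontal eigenvectors of $\nabla V$, with eigenvalues $(1\mp\ep\sqrt kr)^{-1}$. Write
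\[
e=e_V+\mathsf h_1+\mathsf h_2+F_{12}^2,\qquad \mathsf h_a=|\nabla_{A,a}\psi|^2+F_{a3}^2+F_{a4}^2 .
\]
Here $e_V$ is the planar energy density of the restriction of $U$ to the normal plane. Then $\mathsf T_{11}=e_V-F_{12}^2+\mathsf h_2-\mathsf h_1$, and similarly for $\mathsf T_{22}$. This gives the exact formula
\begin{equation}\label{exact}
G\;\mathsf T:\nabla V=2(e_V-F_{12}^2)+2\ep\sqrt k\,r\,(\mathsf h_2-\mathsf h_1).
\end{equation}

On a normal plane, $U$ is a translate of $U_*-2\ep^2kW$, up to an error $O(\ep^3\rho^{-3})$ in $C^1$. The normal disc has area $O(\rho/\ep)$. Since $U_*$ is a critical point and $\langle\mathcal LW,W\rangle=\langle Z,W\rangle$,
\[
\int\chi e_V\,dy=E_0+4\ep^4k^2\langle Z,W\rangle+O(\ep^5\rho^{-5}).
\]
The Euclidean gradient of the shift is $O(\ep^2\rho^{-2})$. So \eqref{curv} gives $F_{12}=2\ep^2kb+O(\ep^3\rho^{-3})$, and $\mathsf h_a\le C\ep^4\rho^{-4}e^{-cr}+C\ep^6\rho^{-6}$. Inserting these in \eqref{exact} yields
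\[
\int\chi\,G\;\mathsf T:\nabla V\,dy=2E_0+8\ep^4k^2\,\Xi+O(\ep^5\rho^{-5}).
\]
On the support of $\nabla\chi$ we have $|\mathsf T|\le C\ep^6\rho^{-6}$. Hence
\[
\int|\mathsf T(V,\nabla\chi)|\,dy\le C\ep^5\rho^{-5}\ell=C(\ep/\rho)^{9/2}.
\]

It remains to compute the flux through $\{\rho=R\}$, for fixed $\ep$. The unit normal $\nu$ of this hypersurface is horizontal. It agrees with the conormal of $\Gamma_R=\Gamma\cap\{\rho<R\}$ up to $O(rR^{-3})$, and the area element is the product one up to the same relative error. On each normal disc,
\[
\int\chi e\,dy=E_0+O(R^{-4}),\qquad \int\chi|\iota_VU||\iota_\nu U|\,dy=O(R^{-3}).
\]
Since $\Gamma$ is minimal, the flux is
\[
\ep^{-2}E_0\int_{\partial\Gamma_R}\langle p,\nu\rangle+o(1)=2\ep^{-2}E_0|\Gamma_R|+o(1).
\]
It cancels the contribution of the term $2E_0$. What is left is $8\ep^2\,\Xi\int_\Gamma k^2+O(\ep^{5/2})$, and $8\int_\Gamma k^2=3\pi^2$.
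\end{proof}

For a solution the left-hand side vanishes. Propositions \ref{sign} and \ref{Poh} therefore prove the nonexistence assertion in Theorem \ref{main}(i).

\section{Analysis of the linearized operator}

In this section $\LL=\LL_{U^1}$ and $\QQ=\QQ_{U^1}$. For a normal field $n$ on $\Gamma$ put $\cT n=\chi T[n(p)]$. Let $\Pi=\cT\varpi$ be the orthogonal projection of $L^2(\R^4)$ onto fields of this form. The coefficient $\varpi v$ is obtained by integrating $v$ against $\chi G\,T[1]$ and $\chi G\,T[i]$ over each normal plane. It is therefore defined for locally integrable $v$. The projection $\Pi$ is uniformly bounded on $H^1$ and $H^2$, and it commutes with multiplication by $\rho$. We write $v^\perp=v-\Pi v$. Note that
\[
\|\cT n\|_{L^2}^2=\ep^{-2}\int_\Gamma\big(\tau+O(\ep^2k)\big)|n|^2 .
\]

The next proposition relates $\LL$ to the Jacobi operator. Its leading term is that of \cite[Proposition 3.1]{LWY}, but we obtain it from the translation fields.

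\begin{proposition}\label{LT}
There are differential operators $\cR_1$ and $\cR_2$ in $(s,\theta)$, of orders one and two and with coefficients $O_4(1)$, such that
\[
\LL\cT n=\ep^2\,\cT\cJ n+\ep^2\cR_1n+\ep^3\cR_2n,\qquad \varpi\cR_1=0 .
\]
Moreover, $\Theta^*_{U^1}\cT n=n\cdot O_6(\ep^2)$.
\end{proposition}

\begin{proof}
Extend $X=n\m$ constantly along the normal planes, and let $Z_j=\iota_{\partial_j}U^1$. Since $\LL$ is a connection Laplacian plus a potential,
\[
\LL(\iota_XU^1)=\sum_j\big(X^j\LL Z_j-2\nabla X^j\cdot\nabla Z_j-(\Delta X^j)Z_j\big).
\]
By Lemma \ref{error}, $\LL Z_j=O_6(\ep^3)$. By \eqref{iota}, $-Z_j=\cT(\partial_j^\perp)+O_6(\ep^2)$. Only horizontal derivatives of $X$ occur. By rotational symmetry of the vortex, the horizontal covariant derivative of $T[n']$ is $T[\nabla^\perp n']$ plus a horizontal one-form, which comes from the second fundamental form $\mathrm{II}$. On $\Gamma$, with an orthonormal tangent frame $e_a$, we have
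\begin{gather*}
(\Delta_\Gamma X)^\perp=\Delta^\perp n-2kn,\\
\sum_{a,j}(\nabla_aX^j)\,\nabla_a^\perp\partial_j^\perp=-\sum_a\mathrm{II}\big(e_a,(\nabla_aX)^\top\big)=2kn .
\end{gather*}
So the term of order $\ep^2$ in $\LL(-\iota_XU^1)$ is
\[
T[-\Delta^\perp n+2kn-4kn]=T[\cJ n],
\]
plus a horizontal one-form that is of first order in $n$. Horizontal one-forms are annihilated by $\varpi$.

Each remaining term contains a factor $\mathrm{II}=O(\rho^{-3})$ and a horizontal derivative, or else a factor $O_6(\ep^2)$. So its coefficients decay at least like $\rho^{-4}$.

Finally, $\cT n+\iota_XU^1=n\cdot O_6(\ep^2)$. By \eqref{flat}, its contribution at order $\ep^2$ lies in the range of $\LL_0$, which is orthogonal to $T[1]$ and $T[i]$.

For the last assertion, $T[n]$ satisfies the planar gauge condition, and $d^*B=-G^{-1}\operatorname{div}_y(GB)$ for vertical $B$.
\end{proof}

For $a\in\C$ let $\cK_a=\frac{d}{dt}\big|_{t=0}S_{g_{ta}}(U^1)$. This field is $O_6(1)$ and is supported in the part of the tube where $\rho\le C$.

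\begin{lemma}\label{tilt}
We have $\varpi\cK_a=\ep\,a\,\cJ Y+O(\ep^2)$. Moreover, there is an invariant $w_0=O_6(1)$, supported in $\{\rho\le C\}$, such that
\[
\cK_1+\LL w_0=O_6(\ep),\qquad \varpi(\cK_1+\LL w_0)=\ep\,\cJ Y+O(\ep^2).
\]
\end{lemma}

\begin{proof}
We work where $\rho\le C$. Apply \eqref{inv} with $X=\zeta(\ep x)M_ax$, which is of size $\ep^{-1}$. By Lemma \ref{error},
\[
\cK_a=(\LL-\Theta\Theta^*)(-\iota_XU^1)+O(\ep^2).
\]
By \eqref{iota}, $-\iota_XU^1=\ep^{-1}\cT(aY)+w$, where $w$ has an expansion starting at order $\ep^0$. Proposition \ref{LT} gives $\varpi\LL\cT(aY)=\ep^2a\cJ Y+O(\ep^3)$. By \eqref{flat}, $\varpi\LL w=O(\ep^2)$.

The function $\gamma=\Theta^*\iota_XU^1$ is $O(1)$. Since $\Theta^*\cT n=O(\ep^2)n$, we get $\varpi\Theta\gamma=O(\ep^2)$. This proves the first claim.

In particular, the leading coefficient $K^0$ of $\cK_1$ is orthogonal to the kernel of $\LL_0$. Take $w_0=-\chi\LL_0^{-1}K^0$.
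\end{proof}

Let $\cH$ be the space of $H^1_{loc}$ fields for which
\[
\|v\|_\cH^2=\|\varpi v\|_\Gamma^2+\|v^\perp\|_{H^1}^2
\]
is finite. Compactly supported fields are dense in $\cH$, and $\|v\|_\cH\le C\|v\|_{H^1}$.

\begin{proposition}\label{energy}
For $v\in\cH$,
\[
\QQ(v)=\tau Q_\Gamma(\varpi v)+\QQ(v^\perp)+O(\ep)\|v\|_\cH^2,\qquad \QQ(v^\perp)\ge c\|v^\perp\|_{H^1}^2 .
\]
\end{proposition}

\begin{proof}
Let $n=\varpi v$. Pair the formula of Proposition \ref{LT} with $\cT n$ and integrate once by parts on $\Gamma$. By Lemma \ref{Jac}(a),
\[
\QQ(\cT n)=\tau Q_\Gamma(n)+O(\ep)\|n\|_\Gamma^2 .
\]
The cross term is $\langle\ep^2\cR_1n+\ep^3\cR_2n,v^\perp\rangle$. In its second part, move one derivative onto $v^\perp$. This costs a factor $C\rho/\ep$. Both parts are then $O(\ep)\|n\|_\Gamma\|v^\perp\|_{H^1}$.

For the lower bound choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ on the tube, $\chi_1=0$ for $r\ge3\ell$, and $|\nabla\chi_i|^2\le C\ep$. Then
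\[
\QQ(v^\perp)\ge\QQ(\chi_1v^\perp)+\QQ(\chi_2v^\perp)-C\ep\|v^\perp\|_{L^2}^2 .
\]
On the support of $\chi_2$ the potential is at least $\min(1,\lambda)$. In the first term we discard the horizontal derivatives and note that $G=1+O(\ep)$. On each normal plane, $\chi_1v^\perp$ is orthogonal to $T[1]$ and $T[i]$ up to a relative error $O(\ep^2)$. So Lemma \ref{GSlem} applies. We obtain $\QQ(v^\perp)\ge c\|v^\perp\|_{L^2}^2$. Since the potential is bounded, the $H^1$ bound follows.
\end{proof}

For the nonlinear problem we need spaces with faster decay. Let $\mathsf Y$ be the space of invariant fields with norm $\|\rho^4E\|_{L^2}$. Let $\mathsf X$ consist of the invariant triples $\mathbf x=(n,a,v)$, with $a\in\R$ and $\Pi v=0$, normed by
\[
\|\mathbf x\|_{\mathsf X}=\ep\big(\|n\|_*+|a|\big)+\|\rho^4v\|_{H^2}.
\]
Put $\uu(\mathbf x)=\cT n+\ep a w_0+v$ and $\delta(\mathbf x)=\ep a$. Then
\begin{equation}\label{loss}
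\|\rho^2\uu(\mathbf x)\|_{H^2}\le C\ep^{-2}\|\mathbf x\|_{\mathsf X},\qquad |\delta(\mathbf x)|\le\|\mathbf x\|_{\mathsf X}.
\end{equation}

\begin{lemma}\label{iso}
The map $\mathcal A\mathbf x=\LL\uu(\mathbf x)+\delta(\mathbf x)\cK_1$ is an isomorphism from $\mathsf X$ onto $\mathsf Y$. Its inverse is bounded uniformly for small $\ep$.
\end{lemma}

\begin{proof}
We have $\int_\Gamma k|\varpi v|^2\le C\ep^2\|\Pi v\|_{L^2}^2$. So Proposition \ref{energy} shows that $\LL+\Pi$ is uniformly coercive on $H^1$. By elliptic regularity it is uniformly invertible from $H^2$ to $L^2$.

By Proposition \ref{LT},
\[
(1-\Pi)\LL\Pi=(1-\Pi)(\ep^2\cR_1+\ep^3\cR_2)\varpi .
\]
Each derivative in $(s,\theta)$ costs $C\rho/\ep$. So this operator and its formal adjoint $\Pi\LL(1-\Pi)$ are $O(\ep)$ from $H^2$ to $L^2$. Conjugating $\LL$ by $\rho^4$ also changes it by $O(\ep)$. It follows that $(1-\Pi)\LL$ is uniformly invertible from $\rho^{-4}H^2\cap\ker\Pi$ to $\rho^{-4}L^2\cap\ker\Pi$.

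Now Proposition \ref{LT} and Lemma \ref{tilt} give, with errors measured in $\mathsf Y$,
\begin{align*}
\Pi\mathcal A\mathbf x&=\ep^2\,\cT\cJ(n+aY)+O(\ep)\|\mathbf x\|_{\mathsf X},\\
(1-\Pi)\mathcal A\mathbf x&=(1-\Pi)\LL v+O(\ep)\big(\|n\|_*+|a|\big).
\end{align*}
Up to an error of norm $O(\ep)$, this system is triangular. Its diagonal entries are uniformly invertible, by Lemma \ref{Jac}(b) and the previous paragraph.
\end{proof}

\section{Proof of Theorem \ref{main} for $\lambda\ne1$}

\subsection{Existence}
We fix the gauge in the manner of \cite{BM}, by solving
\[
\cF(\uu,\delta):=S_{g_\delta}(U^1+\uu)+\Theta_{U^1+\uu}\,\gamma=0,\qquad \gamma=\Theta^*_{U^1}\uu .
\]
The derivative of $\cF$ at $(0,0)$ is $(\uu,\delta)\mapsto\LL\uu+\delta\cK_1$. By \eqref{inv}, with $U=U^1+\uu=(\psi,A)$ and the adjoint taken in $g_\delta$,
\begin{equation}\label{noether}
\Theta_U^*\cF(\uu,\delta)=(-\Delta_{g_\delta}+|\psi|^2)\gamma .
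\end{equation}
Put
\[
a(\lambda)=\frac{3\pi\,\Xi(\lambda)}{16\,\tau}.
\]
By Proposition \ref{sign}, this number has the sign of $1-\lambda$.

\begin{proposition}\label{formal}
For every $M\ge6$ there are an invariant $\tilde\uu=O_4(\ep^3)$ and a real polynomial $\tilde\delta(\ep)=a(\lambda)\ep^4+O(\ep^5)$ such that
\[
\cF(\tilde\uu,\tilde\delta)=O_6(\ep^M),\qquad S_{g_{\tilde\delta}}(U^1+\tilde\uu)=O_4(\ep^M).
\]
\end{proposition}

\begin{proof}
We start from $(0,0)$ and remove the error order by order. Suppose that $\uu=O_4(\ep^3)$, $\delta=O(\ep^4)$ and $\cF(\uu,\delta)=O_6(\ep^j)$. Let $E$ be the coefficient of $\ep^j$, and let $T[E^\parallel]$ be its orthogonal projection onto the kernel of $\LL_0$. By invariance, $E^\parallel$ is a real even function of $s$.

If $E^\parallel=0$, add $-\ep^j\chi\LL_0^{-1}E$ to $\uu$. By \eqref{flat}, this removes the term of order $\ep^j$ and does not change the term of order $\ep^{j+1}$. By Lemma \ref{error}, this handles $j=3$ and $j=4$.

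For $j\ge5$, solve $\cJ(n+aY)=-E^\parallel$ by Lemma \ref{Jac}(b). Add $\ep^{j-2}\cT n+\ep^{j-1}aw_0$ to $\uu$, and add $\ep^{j-1}a$ to $\delta$. By Proposition \ref{LT} and Lemma \ref{tilt}, the linear change of $\cF$ is $O_6(\ep^j)$ and cancels $E^\parallel$. Every nonlinear change contains a further factor $O_4(\ep^3)$ or $O(\ep^4)$, and terms involving $\delta$ vanish for large $\rho$. So the nonlinear changes are $O_6(\ep^{j+1})$. We are back in the case $E^\parallel=0$, and the induction proceeds.

At each stage $\gamma=O_4(\ep^j)$. Indeed, by \eqref{noether}, a leading coefficient of $\gamma$ of lower order would be annihilated by $-\Delta_y+f^2$, which is injective. This gives the estimate for $S$.

It remains to compute the number $a$ chosen at $j=5$. Just before this step $\delta=0$, and $U=U^1+\uu$ is modelled on $\Gamma_\ep$ with zero tilt. The leading coefficients of $S(U)$ and $\cF$ differ by a field $\Theta\gamma$, so they have the same projection $E^\parallel$. By \eqref{iota},
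\[
-\iota_VU=\ep^{-1}\big(\cT\rho^{-1}+O_3(\ep^2)\big).
\]
Proposition \ref{Poh} now gives $2\tau\int_\Gamma\rho^{-1}E^\parallel=3\pi^2\Xi$. By Lemma \ref{Jac}(b), $8\pi a=\int_\Gamma\rho^{-1}E^\parallel$. Hence $a=a(\lambda)$.
\end{proof}

Fix $M=20$ and put $\tilde U=U^1+\tilde\uu$. Consider the map
\[
\mathbf x\longmapsto\cF\big(\tilde\uu+\uu(\mathbf x),\ \tilde\delta+\delta(\mathbf x)\big).
\]
Its nonlinear terms in $\uu$ have the form $\uu\nabla\uu$, $\uu^2$ and $\uu^3$. Since $H^2(\R^4)\subset W^{1,4}\cap L^6$, they map $\rho^{-2}H^2$ smoothly into $\rho^{-4}L^2$. The set where $g_\delta\ne g_0$ meets the tube only in $\{\rho\le C\}$. So the map is smooth from $\mathsf X$ to $\mathsf Y$ near zero.

Its value at zero is $O(\ep^{M-1})$. By \eqref{loss} and $\tilde\uu=O_4(\ep^3)$, its derivative at zero is $\mathcal A+O(\ep)$. Its second derivative is $O(\ep^{-6})$ on a fixed small ball. Lemma \ref{iso} and the contraction principle give a zero with $\|\mathbf x\|_{\mathsf X}\le C\ep^{M-1}$.

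Denote the resulting pair and tilt by $U$ and $\delta$. The one-dimensional Sobolev inequality gives $|n|+|n'|\le C\rho^{-3}\|n\|_*$. Together with local elliptic estimates, this shows that $U$ is smooth and
\begin{equation}\label{close}
\sum_{j\le3}|\nabla^j(U-\tilde U)|\le C\ep^{M-3}\rho^{-3},\qquad |\delta-\tilde\delta|\le C\ep^{M-1}.
\end{equation}
In particular $\gamma\to0$ at infinity. By \eqref{noether} and the maximum principle, $\gamma=0$. Therefore $S_{g_\delta}(U)=0$. The pair $U_\ep=(\Phi_\delta)_*U$ is the required solution, with $N=0$ in Definition \ref{model}.

\subsection{Morse index and non-degeneracy}
We work with $U$ and the metric $g_\delta$. We have $U-U^1=O(\ep^3\rho^{-3})$ in $C^1$ and $\delta=O(\ep^4)$. Moreover,
\[
\int\rho^{-3}\big(|\cT n|^2+|\nabla\cT n|^2\big)\le C\ep^{-2}\|n\|_\Gamma^2 .
\]
Hence $\QQ_U(v)=\QQ(v)+O(\ep)\|v\|_\cH^2$. Proposition \ref{energy} and Lemma \ref{Jac}(a) then give
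\begin{gather}
\|v\|_\cH^2\le C\,\QQ_U(v)+C\int_\Gamma k|\varpi v|^2\quad\text{on }\cH,\label{garding}\\
\QQ_U(v)\ge c\|v\|_\cH^2\quad\text{on }\cH_+=\{v:\ \varpi v\perp\mathcal N\text{ in }L^2(k\,d\mathrm{vol}_\Gamma)\}.\label{plus}
\end{gather}
The subspace $\cH_+$ has codimension six.

The translation fields of $U_\ep$, pulled back by $\Phi_\delta$, give four fields $Z_j\in\cH$ with $\LL_UZ_j=0$. By \eqref{iota}, $\varpi Z_j\to-\partial_j^\perp$ uniformly as $\ep\to0$. We need two more fields, corresponding to $n_1=\rho^{-1}$ and $n_2=i\rho^{-1}$.

\emph{Step 1: the dilation and rotation fields.} Let $\tilde g=g_{\tilde\delta}$ and $\tilde\cK_d=\frac{d}{dt}\big|_{t=0}S_{g_{\tilde\delta+td}}(\tilde U)$. Then $\tilde\cK_d=\cK_d+O(\ep^3|d|)$, with support in $\{\rho\le C\}$. We claim that there are $J_l=\cT n_l+O_3(\ep^2)$, $l=1,2$, such that
\begin{equation}\label{LJ}
L_{\tilde U}J_l=-\tilde\cK_{d_l}+O_3(\ep^{M}),\qquad d_1=-\ep^2\tilde\delta'(\ep),\qquad d_2=2i\ep\tilde\delta .
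\end{equation}

For $J_1$, differentiate $S_{\tilde g}(\tilde U)=O_4(\ep^M)$ with respect to $R=1/\ep$, at fixed $x$. The metric depends on $R$ through $\tilde\delta$ and through $\zeta(\ep x)$. So
\[
\partial_R\tilde g=\partial_\delta g[d_1]+\mathscr L_{X'}\tilde g .
\]
On the tube, the vector field $X'$ is $O(\ep^4)$ and vanishes for large $\rho$.

In the coordinates $(p,y)$, the pair $U^0$ depends on $R$ only through the cutoff, and the $R$-derivative of $\tilde U-U^0$ is $O_4(\ep^3)$. At fixed $(p,y)$ we have $\partial_Rx=p$. Hence
\[
\partial_R\tilde U=-\iota_p\tilde U+O_4(\ep^3)+\Theta_{\tilde U}\gamma_1 .
\]
Here $\gamma_1=-\tilde A(p)=O(1)$ on the tube, with $\tilde A$ the connection of $\tilde U$, and $\gamma_1=\partial_R\phi$ outside. Put
\[
J_1=\partial_R\tilde U-\Theta_{\tilde U}\gamma_1-\iota_{X'}\tilde U .
\]
Then \eqref{LJ} follows from \eqref{inv}. The form of $J_1$ follows from \eqref{iota}, since $p^\perp=\rho^{-1}$ and $|p|=\rho$.

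For $J_2$, note that the pull-back of $g_\delta$ by $x\mapsto e^{it}x$ is $g_{e^{-2it}\delta}$. So $X=i\ep x$ satisfies $\mathscr L_X\tilde g=-\partial_\delta g[d_2]$. On the tube $X=ip+\ep\partial_\phi$, and $\iota_{\partial_\phi}U^0=\Theta_{U^0}(\chi b)$. Therefore
\[
J_2=-\iota_X\tilde U+\ep\,\Theta_{\tilde U}(\chi b)
\]
has the required properties, again by \eqref{inv} and \eqref{iota}.

\emph{Step 2: the form on these fields.} A field $O_3(\ep^2)$ has $H^1$ norm $O(\ep)$. By Proposition \ref{LT}, $\|\Theta_U^*J_l\|_{L^2}=O(\ep)$. By (F1), the fields
\[
J_l'=J_l-\Theta_U(\Theta_U^*\Theta_U)^{-1}\Theta_U^*J_l
\]
satisfy $\|J_l'-\cT n_l\|_\cH=O(\ep)$. They also satisfy $\Theta_U^*J_l'=0$, so $\LL_UJ_l'=L_UJ_l$. We have
\[
d_1=-4a(\lambda)\ep^5+O(\ep^6),\qquad d_2=2ia(\lambda)\ep^5+O(\ep^6).
\]
Combining \eqref{close}, \eqref{LJ} and Lemma \ref{tilt}, we find for all $v\in\cH$ that
\[
\QQ_U(J_l',v)=-\frac\tau\ep\int_\Gamma\langle d_l\,\cJ Y,\varpi v\rangle+O(\ep^4)\|v^\perp\|_{L^2}+O(\ep^5)\|v\|_\cH .
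\]
In particular $|\QQ_U(J_l',v)|\le C\ep^4\|v\|_\cH$. Taking $v=J_m'$ and using \eqref{pair} gives
\begin{equation}\label{matrix}
\big(\QQ_U(J_l',J_m')\big)_{l,m}=3\pi^2\,\Xi(\lambda)\,\ep^4\begin{pmatrix}-2&0\\0&1\end{pmatrix}+O(\ep^5).
\end{equation}

\emph{Step 3: the index.} The images of $Z_1,\dots,Z_4,J_1',J_2'$ under $\varpi$ converge in $L^2(k\,d\mathrm{vol}_\Gamma)$ to a real basis of $\mathcal N$. So these six fields span a complement of $\cH_+$.

By \eqref{plus}, we can make each $J_l'$ orthogonal to $\cH_+$ for $\QQ_U$ by subtracting an element of $\cH_+$ of norm $O(\ep^4)$. This changes \eqref{matrix} by $O(\ep^8)$. Since $\Xi(\lambda)\ne0$, the form $\QQ_U$ has index one on $\cH$, and its null space is spanned by $Z_1,\dots,Z_4$.

Because $Q_U\le\QQ_U$ and compactly supported fields are dense, the Morse index is at least one. Conversely, let $v$ have compact support. Then $v'=v-\Theta_U(\Theta_U^*\Theta_U)^{-1}\Theta_U^*v$ belongs to $H^1\subset\cH$, and $\QQ_U(v')=Q_U(v)$. So the Morse index is at most one.

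\emph{Step 4: the kernel.} Let $v$ be bounded with $\LL_Uv=0$. By (F2), $v$ decays exponentially away from $\Gamma_\ep$, and $\QQ_U(\eta_jv)\to0$. By \eqref{garding}, the sequence $\eta_jv$ is bounded in $\cH$. Hence $v\in\cH$, and $v$ lies in the null space of $\QQ_U$. So $v$ is a combination of $Z_1,\dots,Z_4$. This completes the proof of Theorem \ref{main} for $\lambda\ne1$. \qed

\section{The self-dual case}

Let $\lambda=1$, $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. In this section
\[
\bar\partial_j=\partial_{x_{2j-1}}+i\partial_{x_{2j}},\qquad \partial_j=\partial_{x_{2j-1}}-i\partial_{x_{2j}},
\]
and $\bar D_j$ is the covariant version of $\bar\partial_j$. Put $w=\frac12(1-|\psi|^2)$ and $\mathsf b(U)=(\alpha,\kappa,\mu)$, where
\[
\alpha=(\bar D_1\psi,\bar D_2\psi),\qquad \kappa=(F_{13}-F_{24})+i(F_{14}+F_{23}),\qquad \mu=F_{12}+F_{34}-w .
\]
The Bogomolny-Bradlow identity \cite{B} (see also \cite[(1.2)]{Ba}) says that $\int(e-|\mathsf b|^2)$ is unchanged by compactly supported perturbations. So solutions of $\mathsf b(U)=0$ are minimizers. For $U=(e^{-\varphi}P,d^c\varphi)$ we have $\alpha=\kappa=0$, and $\mu=0$ is the equation for $\varphi$ in Theorem \ref{selfdual}.

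\subsection{Proof of Theorem \ref{selfdual}}

\emph{Step 1: existence and uniqueness.} A supersolution similar to the one below appears in \cite{Ba}. We need a two-sided bound.

Let $\mathsf m=|P|^2/\tilde P^2\le1$. All norms on polynomials of bounded degree are equivalent. So $\tilde P(x)^2\asymp\int_{B_1(x)}|P|^2$, and $\mathsf m$ satisfies the hypothesis of (F1).

The function $\tilde P$ is the length of a holomorphic vector $\mathbf P$ with $|\partial\mathbf P/\partial z_j|\le|\mathbf P|/4$. Hence $0\le\Delta\log\tilde P\le\frac14$. The equation for $u=\varphi-\log\tilde P$ is
\[
-\Delta u-\tfrac12\mathsf m\,e^{-2u}+\tfrac12-\Delta\log\tilde P=0 .
\]
The constant $1$ is a supersolution. Let $u_0\ge0$ be the bounded solution of $(-\Delta+\mathsf m)u_0=\frac12$. Then $-u_0$ is a subsolution, because $u_0\le\frac12e^{2u_0}$. This gives a bounded solution. Uniqueness follows from (F1), applied to the difference of two solutions.

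\emph{Step 2: decay.} Let $\mathsf d$ be the distance to $\{P=0\}$. If $\mathsf d(x)\ge1$, factoring $P$ on complex lines through $x$ gives $\sup_{B_1(x)}|P|\le2^{\deg P}|P(x)|$. So $\log|\psi|$ is bounded on $\{\mathsf d\ge1\}$. There it solves $\Delta\log|\psi|=\frac12(|\psi|^2-1)$. By comparison on balls, it decays exponentially in $\mathsf d$, together with its gradient. Thus (F2) applies, and every $v$ in the kernel satisfies $|v|\le Ce^{-c\mathsf d}$.

The curve $\{P=0\}$ has area at most $CR^2$ in every ball of radius $R$. It has area at least $\pi R^2$ in such a ball centered on it. A covering argument shows that $\{\mathsf d<j\}\cap B_R(x)$ has volume at most $Cj^2(R+j)^2$. Therefore
\begin{equation}\label{growth}
\int_{B_R(x)}|v|\le CR^2\qquad\text{for all }x\text{ and all }R\ge1 .
\end{equation}

\emph{Step 3: the kernel.} For $v=(\xi,B)$ put $\beta_j=B_{2j-1}+iB_{2j}$. Since $\mathsf b(U_P)=0$, we have
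\[
\QQ_{U_P}(v)=\|D\mathsf b[v]\|_{L^2}^2+\|\Theta^*v\|_{L^2}^2=\|\mathcal Dv\|_{L^2}^2,
\]
where
\[
\mathcal Dv=\Big((\bar D_j\xi-i\beta_j\psi)_{j=1,2},\ \ \bar\partial_1\beta_2-\bar\partial_2\beta_1,\ \ \bar\psi\xi-i\sum_j\partial_j\beta_j\Big).
\]
By (F2) and \eqref{growth}, the kernel consists exactly of the bounded solutions of $\mathcal Dv=0$.

Given $R\in\mathcal W(P)$, the section $\varsigma=e^{-\varphi}R$ is bounded and satisfies $\bar D_j\varsigma=0$. Let $\gamma$ be the bounded complex solution of
\begin{equation}\label{gam}
(-\Delta+|\psi|^2)\gamma=i\bar\psi\varsigma .
\end{equation}
Define $v_R$ by $\xi=\varsigma+i\gamma\psi$ and $\beta_j=\bar\partial_j\gamma$. Then $v_R$ is bounded and $\mathcal Dv_R=0$.

If $v_R=0$, then $\gamma$ is bounded and holomorphic, hence constant. In that case $R\in\C P$. Conversely, $R=P$ gives $\gamma=i$ and $v_R=0$.

To prove that $R\mapsto v_R$ is onto, let $v$ lie in the kernel. Let $\mathcal G$ be the fundamental solution of $\Delta$ in $\R^4$, and put
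\[
\gamma=\sum_j(\partial_j\mathcal G)*\beta_j .
\]
Since $|\nabla\mathcal G|\le C|x|^{-3}$, estimate \eqref{growth} shows that $\gamma$ is bounded. The function $\Delta\gamma=\sum_j\partial_j\beta_j$ is bounded too, so $\nabla\gamma$ is bounded.

Because $\bar\partial_1\beta_2=\bar\partial_2\beta_1$, each function $\bar\partial_j\gamma-\beta_j$ is harmonic. It is bounded, and its averages over large balls tend to zero. So it vanishes.

It follows that $\varsigma=\xi-i\gamma\psi$ satisfies $\bar D_j\varsigma=0$. Thus $R=e^\varphi\varsigma$ is entire with $|R|\le C\tilde P$, which means $R\in\mathcal W(P)$. The last component of $\mathcal Dv=0$ is \eqref{gam}. Hence $v=v_R$.

Finally, suppose that the top-degree part of $P$ has $d$ distinct linear factors. Then $\tilde P\asymp|P|+(1+|x|)^{d-1}$. The part of degree $d$ of any $R\in\mathcal W(P)$ must vanish on the $d$ corresponding lines. So $\mathcal W(P)/\C P$ is the space of polynomials of degree at most $d-1$. Its real dimension is $d(d+1)$. \qed

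\subsection{Proof of Theorem \ref{main} for $\lambda=1$}

\emph{Step 1: existence with zero tilt.} Here $b=rf'/f$, $h=\frac12(1-f^2)$ and $d^cr=r\vartheta$. Look for a pair of the form
\[
\psi=f_\chi e^{u+i\phi},\qquad A=d\phi-d^c\log|\psi| .
\]
Then $\alpha=\kappa=0$. The equation $\mu=0$ reads $\Delta\log|\psi|=\frac12(|\psi|^2-1)$ away from $\Gamma_\ep$. Since $\Delta\log f=\frac12(f^2-1)-2\ep^2kb/G$, it becomes
\[
-\Delta u+\tfrac12f_\chi^2(e^{2u}-1)=-2\ep^2k\chi b+O_6(\ep^4).
\]
By \eqref{eta}, the function $-2\ep^2k\chi\eta$ solves this up to $O_6(\ep^4)$. By (F1), the contraction principle and Schauder estimates, there is an exact solution which differs from it by $O(\ep^4\rho^{-6})$ in $C^2$. In view of \eqref{W1}, the resulting pairs are modelled on $\Gamma_\ep$ with zero tilt.

\emph{Step 2: minimality.} Let $U$ belong to any family of solutions modelled on $\Gamma_\ep$ with zero tilt, and fix a small $\ep$. We adapt the planar argument of Taubes \cite{T2}. Equation \eqref{EL} gives
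\[
(-\Delta+|\psi|^2)w=|\nabla_A\psi|^2,\qquad (-\Delta+|\psi|^2)\mu=-|\alpha|^2 .
\]
By \eqref{curv}, $\mathsf b(U^0)=O_6(\ep^2)$. Definition \ref{model} therefore gives, with constants depending on $\ep$,
\[
|\mathsf b(U)|\le C\big(\rho^{-2}e^{-cr}+\rho^{-3}\big),\qquad |\iota_xU|\le C\big(e^{-cr}+\rho^{-2}\big),
\]
where $r$ now denotes the distance to $\Gamma_\ep$. Also $\liminf w\ge0$ at infinity. By the maximum principle, $w>0$ and $\mu\le0$.

The pair $U$ is a critical point of $\int|\mathsf b|^2$. We use the variation $\chi_0(|x|/R)\,\iota_xU$, together with
\[
D\mathsf b[\iota_xU]=\big(\nabla_{A,x}\alpha+\alpha,\ \ x\cdot\nabla\kappa+2\kappa,\ \ x\cdot\nabla\mu+2\mu+2w\big).
\]
After an integration by parts we obtain
\[
\int\chi_0(|x|/R)\big(|\alpha|^2-2w\mu\big)\le C\int_{B_{2R}\setminus B_R}\big(|\mathsf b|^2+R^{-1}|\mathsf b|\,|\iota_xU|\big)=O(R^{-1}).
\]
Both terms on the left are nonnegative. So $\alpha=0$ and $\mu=0$. Then $\kappa\psi=i[\bar D_1,\bar D_2]\psi=0$, and hence $\kappa=0$. Thus $\mathsf b(U)=0$, and $U$ is a minimizer.

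\emph{Step 3: the kernel.} By the implicit function theorem, $\psi$ vanishes transversally on a normal graph over $\Gamma_\ep$, of height $O(\rho^{-1})$ and small slope. This graph is a holomorphic curve, because $\alpha=0$. It is connected and quasi-isometric to $\Gamma$, hence parabolic. The holomorphic function $z_1z_2$ is bounded on it, and so equals a constant $t\ne0$.

For $P=z_1z_2-t$, both $|\psi|$ and $|P|/\tilde P$ are comparable to $\min(1,\mathsf d)$. So $\varphi=\log(|P|/|\psi|)$ is smooth, solves the equation of Theorem \ref{selfdual}, and differs from $\log\tilde P$ by a bounded function. By uniqueness, $U$ is gauge equivalent to $U_P$. Its kernel therefore has dimension six. The proof of Theorem \ref{main} is complete. \qed

\end{document}
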